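\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\Lb}{\bar L}
\newcommand{\BG}{\mathsf G}
\newcommand{\K}{\mathbf K}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fX}{\mathfrak X}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}

\title{Prolate eigenvalue counts at every threshold,\\
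individual eigenvalues, and the signed sine-kernel determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\lambda_n(c)$ be the eigenvalues of the sinc-kernel operator $S_c$ on
an interval of length $c$, let $N_\delta(c)=\#\{n:\lambda_n(c)>\delta\}$,
and put $\Lb=\ln((1-\delta)/\delta)$. We prove that
\[
 \bigl|N_\delta(c)-c\,\Xi\bigl(\Lb/(\pi c)\bigr)\bigr|<1
 \qquad\text{for every $c>0$ and every $\delta\in(0,1)$,}
\]
where $\Xi$ is given explicitly by complete elliptic integrals.
Azimifard's tail-side quantile theorem has error $O_A(\ln c+\Lb)$ and
requires $6\le\Lb\le A\ln c$. With a gamma-function correction, our bound
$1$ becomes $\frac12+o(1)$ as $c\to\infty$, which is optimal for a
continuous main term.

We also determine every $\lambda_n(c)$ and every $1-\lambda_n(c)$ with
relative error $O(1/(1+n+c))$, uniformly in both parameters. Finally, we
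evaluate $\ln\det(I+(e^u-1)S_c)$ with error $O_\epsilon(1/c)$ on the
half-line $u\ge-(1-\epsilon)\pi c$, which includes all negative couplings.
The proofs start from an identity expressing $(1-\lambda_n)/\lambda_n$ as
a Jost function of the prolate equation on the imaginary axis.
\end{abstract}

\tableofcontents

\section{Introduction and statement of results}

\subsection{The problem}

For $c>0$ let $S_c$ be the operator on $L^2(0,c)$ with kernel
$\sin\pi(x-y)/(\pi(x-y))$, and let $1>\lambda_0>\lambda_1>\dots>0$ be its
eigenvalues. For $0<\delta<1$ put
\[
 \Lb=\ln\frac{1-\delta}{\delta},\qquad
 \ell_n=\ln\frac{1-\lambda_n}{\lambda_n},\qquad
 N_\delta(c)=\#\{n:\lambda_n>\delta\}=\#\{n:\ell_n<\Lb\}.
\]
We call $\Lb>0$ the \emph{tail side} and $\Lb<0$ the \emph{head side}. For
$\delta<\frac12$ the plunge count is
$\Lambda_\delta(c)=N_\delta(c)-N_{1-\delta}(c)$.

Landau \cite{La} located the crossing of the level $\frac12$ to within one
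index. Landau and Widom \cite{LW} proved
$N_\delta=c+\pi^{-2}\Lb\ln c+o(\ln c)$ for fixed $\delta$. Uniform bounds
for the plunge are due to Karnik, Romberg and Davenport \cite{KRD} and to
Kulikov and Dam Larsen \cite{KDL}. For moving thresholds, Azimifard
\cite{Az} proved
\begin{equation}\label{eq:Az}
 N_\delta(c)=c+\frac{\Lb}{\pi^2}\ln\frac{4\pi^2c}{\Lb}+O_A(\ln c+\Lb),
 \qquad 6\le\Lb\le A\ln c,
\end{equation}
and a head-side analogue for $6\le-\Lb\le c^{1/3}$.

Asymptotics of single eigenvalues were found by Fuchs \cite{Fu} for fixed
$n$ and by Widom \cite{Wi} for fixed $c$. For $n\ge c$ and large $c$,
Bonami and Karoui \cite{BK2} determined $\ln\lambda_n$ up to $O(\ln n)$.
For $n<c-\ln^2c$, Kulikov \cite{Ku} determined $\ln(1-\lambda_n)$ up to a
constant factor. These results leave the following question.

\begin{problem}\label{prob}
Is there an explicit continuous function that differs from $N_\delta(c)$
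by a bounded amount for all $c$ and all $\delta$? How small can the bound
be made?
\end{problem}

\subsection{Main results: the quantile theorem and its consequences}

For $q\ge0$ define
\begin{equation}\label{eq:am}
 a(q)=\int_0^{\min(1,\sqrt q)}\sqrt{\frac{q-x^2}{1-x^2}}\,dx,\qquad
 m(q)=\int_0^\infty\Bigl(\sqrt{\frac{q+y^2}{1+y^2}}-1\Bigr)dy .
\end{equation}
These are increasing bijections of $[0,\infty)$ onto $[0,\infty)$ and
$[-1,\infty)$ respectively, with $a(1)=1$ and $m(1)=0$. The \emph{profile}
$\Xi$ is defined by
\[
 \Xi(m(q))=a(q)\quad(q\ge0),\qquad \Xi(\tau)=0\quad(\tau\le-1).
\]

\begin{theorem}[quantile theorem at every threshold; proved in
\S\ref{sec:main}]\label{thm:main}
For all $c>0$ and $n\ge0$,
\begin{equation}\label{eq:interlace}
 n<c\,\Xi\Bigl(\frac{\ell_n}{\pi c}\Bigr)<n+1 .
\end{equation}
Consequently, for all $c>0$ and $0<\delta<1$,
\begin{equation}\label{eq:main}
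 \Bigl|N_\delta(c)-c\,\Xi\Bigl(\frac{\Lb}{\pi c}\Bigr)\Bigr|<1 .
\end{equation}
\end{theorem}

To compare this with \eqref{eq:Az}, write
\begin{equation}\label{eq:R}
 \Xi(\tau)=1+\frac\tau\pi\ln\frac{4\pi e}{|\tau|}+R(\tau),\qquad
 \varphi_c(\ell)=\frac{\ell}{\pi^2}\ln\frac{4\pi^2e\,c}{|\ell|}.
\end{equation}
The function $R$ is real analytic on $(-1,\infty)$, and
$R(\tau)=\frac{3}{4\pi^2}\tau^2+O(\tau^3)$; see \S\ref{sec:profile}.

\begin{corollary}[quantile and plunge formulas; proved in
\S\ref{sec:main}]\label{cor:plunge}
For all $c>0$, with absolute constants,
\begin{align*}
 N_\delta(c)&=c+\varphi_c(\Lb)+O(1+\Lb^2/c)&&(\Lb\ge-\pi c),\\
 \Lambda_\delta(c)&=2\varphi_c(\Lb)+O(1+\Lb^3/c^2)&&(0<\Lb\le\pi c).
\end{align*}
\end{corollary}

Thus the remainder in \eqref{eq:Az} equals $\Lb/\pi^2+O(1)$, and this stays
true up to $\Lb=\sqrt c$.

For a pair of cubes in $\R^d$ the concentration operator is
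$S_c^{\otimes d}$. Let $N_\delta(c;d)$ and $\Lambda_\delta(c;d)$ be its
counts, with multiplicity.

\begin{corollary}[two-sided tensor formula; proved in
\S\ref{sec:main}]\label{cor:tensor}
Let $d\ge2$, $c\ge c_d$ and $|\Lb|\le c$. Then
\[
 N_\delta(c;d)=c^d+dc^{d-1}\varphi_c(\Lb)
 +O_d\bigl(c^{d-1}+c^{d-2}\varphi_c(\Lb)^2\bigr).
\]
If also $\Lb>0$, then $\Lambda_\delta(c;d)=2dc^{d-1}\varphi_c(\Lb)$ with
the same error.
\end{corollary}

The leading coefficient $2d/\pi^2$ is twice the one in the lower bound of
\cite{Az}.

\subsection{Sharper results: individual eigenvalues and the signed
determinant}

For $\Re w\ge0$ let
$B(w)=\ln\Gamma(\frac12+w)-w\ln w+w-\frac12\ln2\pi$. For real $\ell$ put
\begin{equation}\label{eq:Psi}
\begin{aligned}
 \Psi_c(\ell)&=c\,\Xi\Bigl(\frac\ell{\pi c}\Bigr)
 -\frac2\pi\Im B\Bigl(\frac{i\ell}{2\pi}\Bigr)\\
 &=c+\frac\ell{\pi^2}\ln(2\pi c)
 -\frac2\pi\arg\Gamma\Bigl(\frac12+\frac{i\ell}{2\pi}\Bigr)
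 +cR\Bigl(\frac\ell{\pi c}\Bigr),
\end{aligned}
\end{equation}
where the argument is continuous and vanishes at $\ell=0$.

\begin{theorem}[every eigenvalue; proved in \S\ref{sec:eig}]\label{thm:eig}
Let $c>0$, $n\ge0$ and $\nu=n+\frac12$. If $n\le c/2$, put
$\ell_n^*=\pi c\,\Xi^{-1}(\nu/c)-B(\nu)$. If $n>c/2$, let $\ell_n^*$ be any
real solution of $\Psi_c(\ell)=\nu$. Then, with an absolute constant $C$,
\[
 |\ell_n-\ell_n^*|\le\frac{C}{1+n+c}.
\]
Hence $(1+e^{\ell_n^*})^{-1}$ and $(1+e^{-\ell_n^*})^{-1}$ approximate
$\lambda_n$ and $1-\lambda_n$ with relative error $O(1/(1+n+c))$.
\end{theorem}

Since $N_\delta$ has unit jumps, no continuous function approximates it
uniformly to better than $\frac12$. This value is attained in the limit.

\begin{corollary}[the optimal constant; proved in
\S\ref{sec:eig}]\label{cor:half}
For $c\ge2$ and all $\delta\in(0,1)$,
\[
 |N_\delta(c)-\Psi_c(\Lb)|\le\tfrac12+C/\ln c .
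\]
For $\delta\le\frac12$, the term $C/\ln c$ can be replaced by $C/c$.
\end{corollary}

\begin{theorem}[signed determinant on a half-line; proved in
\S\ref{sec:det}]\label{thm:det}
Fix $\epsilon\in(0,1)$. Let $c\ge c_\epsilon$ and
$u\ge-(1-\epsilon)\pi c$, and put $\tau=u/(\pi c)$, $q=m^{-1}(\tau)$. Then
\begin{equation}\label{eq:det}
\begin{aligned}
 \ln\det\bigl(I+(e^u-1)S_c\bigr)={}&
 uc+\frac{u^2}{2\pi^2}\ln(2\pi c)
 +4\ln\Bigl|\BG\Bigl(1+\frac{iu}{2\pi}\Bigr)\Bigr|\\
 &+\pi c^2\int_0^\tau R+\frac\pi6R'(\tau)
 +\frac16\ln\frac{4\tau}{\pi(q-1)q^{1/4}}\\
 &+2\sum_{k=1,3,5,\dots}
 \ln\bigl|1+e^{2\pi ic\,\Xi(\tau)-2\pi k\,\Xi'(\tau)}\bigr|
 +O_\epsilon(1/c).
\end{aligned}
\end{equation}
Here $\BG$ is the Barnes function. At $u=0$ the explicit terms are read as
their limits, which are zero.
\end{theorem}

For $|u|\le c$, the second and third lines of \eqref{eq:det} add up to
\begin{equation}\label{eq:cubic}
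 \frac{u^3}{4\pi^4c}+O\Bigl(\frac1c+\frac{u^4}{c^2}\Bigr).
\end{equation}
The first line alone is the formula of \cite{Az}, proved there for
$0\le u\le A\ln c$ with error $O_A((1+u)^4\ln^2c/c)$. By \eqref{eq:cubic}
it holds for $|u|\le c$ with error $O((1+|u|^3)/c)$, and its error stops
being $o(1)$ at $|u|\asymp c^{1/3}$.

\begin{remark}[relation to earlier work]
Several of the main terms are known; the contribution here is the error
bounds and their uniformity. The gamma-function phase in \eqref{eq:Psi}
goes back to Slepian's formal analysis \cite{Sl}. See \cite{dCM,Du} for
further WKB work on the prolate equation. For $\nu\ge c$, the quantity
$\pi c\,\Xi^{-1}(\nu/c)$ is the exponent of Bonami and Karoui \cite{BK2},
who observed numerically that it is far more accurate than their theorem
shows.

For $u<0$, the profile and the theta-type oscillation in \eqref{eq:det}
appear in Dyson's Coulomb-fluid calculation \cite{Dy}. Bothner, Deift, Its
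and Krasovsky \cite{BDIK1} proved such a formula for
$-(1-\epsilon)\pi c\le u<0$, with error $O(c^{-1/4}\ln c)$ and with one
term left as an integral of theta functions. Their paper \cite{BDIK2}
treats $-u=O(c^{1/3})$.

Our method uses the commuting operator of Slepian and Pollak \cite{SP}.
Deriving a quantization rule from a Wronskian relation between entire
functions is an idea from exact WKB theory \cite{Vo}. For Stokes and
monodromy methods for the prolate equation, see \cite{RRTF}.
\end{remark}

\subsection{Organization of the paper}

Section~\ref{sec:setting} collects the classical input.
Section~\ref{sec:exact} expresses $\ell_n$ through a Jost function, and
Section~\ref{sec:main} deduces Theorem~\ref{thm:main} from convexity and
Sturm comparison. Sections~\ref{sec:jost} and~\ref{sec:phase} find the
asymptotics of the Jost function and of an exact counting phase. These are
applied to eigenvalues in Section~\ref{sec:eig} and to the determinant in
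Section~\ref{sec:det}. No result of \cite{Az} is used.

\section{Setting, external results, and the profile}\label{sec:setting}

\subsection{Conventions and external results}

Throughout, $s=\pi c/2$ and $\cL(w)=\ln(2+|w|)$. Constants are absolute
unless a dependence is indicated. By scaling, $S_c$ is unitarily equivalent
to the operator with kernel $\sin s(x-y)/(\pi(x-y))$ on $L^2(-1,1)$.

\begin{theorem}[prolate functions; see \cite{SP} and
{\cite[\S\S1--2]{BK2}}]\label{qt:SP}
The equation
\begin{equation}\label{eq:P}
 \bigl((1-x^2)\psi'\bigr)'+(\chi-s^2x^2)\psi=0
\end{equation}
has a nonzero bounded solution on $(-1,1)$ exactly when $\chi$ belongs to a
sequence $0<\chi_0<\chi_1<\cdots$, and $0\le\chi_n-n(n+1)\le s^2$. The
solution $\psi_n$ is entire, has parity $(-1)^n$, and has exactly $n$ zeros
in $(-1,1)$. Moreover
\begin{equation}\label{eq:FT}
 \int_{-1}^1e^{isxy}\psi_n(y)\,dy=\mu_n\psi_n(x),\qquad
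 \lambda_n=\frac{s}{2\pi}|\mu_n|^2 .
\end{equation}
\end{theorem}

\begin{theorem}[Basor--Widom \cite{BW}; see
{\cite[eq.~(1.4)]{Ch}}]\label{qt:BW}
For each fixed real $u$, as $c\to\infty$,
\[
 \ln\det(I+(e^u-1)S_c)=uc+\frac{u^2}{2\pi^2}\ln(2\pi c)
 +4\ln\Bigl|\BG\Bigl(1+\frac{iu}{2\pi}\Bigr)\Bigr|+o(1).
\]
\end{theorem}

Theorem~\ref{qt:BW} serves only to evaluate one integral in
\S\ref{sec:det}.

Binet's formula gives
$B(w)=-\int_0^\infty\bigl(\frac1t-\frac1{2\sinh(t/2)}\bigr)e^{-wt}\frac{dt}t$.
With the formulas of Stirling and Euler it yields, for $\Re w\ge0$ and real
$\ell$,
\begin{equation}\label{eq:B}
\begin{gathered}
 |B(w)|\le\tfrac12\ln2,\qquad
 B(w)=-\frac1{24w}+O(|w|^{-3}),\qquad B'(w)=O(|w|^{-2}),\\
 \Re B\bigl(\pm\tfrac{i\ell}{2\pi}\bigr)=-\tfrac12\ln(1+e^{-|\ell|}).
\end{gathered}
\end{equation}

\subsection{The profile}\label{sec:profile}

Let $\K(p)=\int_0^{\pi/2}(1-p\sin^2t)^{-1/2}dt$. Then
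$m'(q)=\frac12\K(1-q)$. Also $a'(q)$ equals $\frac12\K(q)$ for $q<1$ and
$\frac12q^{-1/2}\K(1/q)$ for $q>1$. The following facts restate standard
properties of $\K$ \cite[\S\S19.4, 19.5, 19.7, 19.12]{DLMF}.

The function $m$ is holomorphic off $(-\infty,0]$. On the closed upper
half-plane put $\fa(q)=-m(1-q)$, with boundary values taken from above.
Then $\fa$ is real on $(-\infty,1]$, equals $a$ on $[0,1]$, and equals
$a+im$ on $[1,\infty)$. Further,
\begin{equation}\label{eq:PF}
 4q(1-q)m''=m,\qquad 4q(1-q)\fa''=\fa,\qquad \fa m'-\fa'm=\frac\pi4 .
\end{equation}
As $q\to0$ we have $a=\frac\pi4q(1+\frac q8+O(q^2))$ and
$m'\sim\frac14\ln\frac1q$. On $[0,1]$, convexity gives
$\frac\pi4q\le a\le q$. As $q\to\infty$ with $\Re q\ge0$, and with $a$
continued from $(1,\infty)$,
\begin{equation}\label{eq:large}
 a=\frac\pi2\sqrt q\Bigl(1-\frac1{4q}+O(q^{-2})\Bigr),\qquad
 m=\frac{\sqrt q}2(\ln16q-2)\bigl(1+O(q^{-1})\bigr).
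\end{equation}
These expansions may be differentiated.

On $\Re q>0$, \eqref{eq:am} shows that $\Re m'>0$ and that $\Im m$ has the
sign of $\Im q$. So $m$ is univalent there. Put $\fX=\fa\circ m^{-1}$. For
real $\tau>-1$ we have $\fX(\tau)=\Xi(\tau)+i\max(\tau,0)$.

Near $q=1$, with $p=1-q$, the series for the nome gives
\[
 \fX'(m(q))=\frac{\K(q)}{\K(p)}
 =\frac1\pi\Bigl(\ln\frac{16}p-\frac p2+O(p^2)\Bigr),\qquad
 -m(q)=\frac\pi4p\Bigl(1+\frac p8+O(p^2)\Bigr),
\]
with holomorphic remainders. Therefore
\begin{equation}\label{eq:Xnear}
 \fX(\tau)=1+\frac\tau\pi\ln\frac{4\pi e}{-\tau}+R(\tau),
\end{equation}
where $R$ is holomorphic at $0$ and $R(\tau)=\frac3{4\pi^2}\tau^2+O(\tau^3)$.

We shall also use
\begin{equation}\label{eq:Y}
 \cD=\frac56\frac d{dq}+\frac{5q-1}3\frac{d^2}{dq^2},\qquad m_1=\cD m,\qquad
 Y(q)=\frac{5q-1}{48q(1-q)m'(q)}+\frac1{12m(q)} .
\end{equation}
The two poles of $Y$ at $q=1$ cancel. On each half-plane $\Re q\ge\eta>0$,
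\begin{equation}\label{eq:sizes}
 |m'|\asymp_\eta\frac{\cL(q)}{|q|^{1/2}},\qquad
 |qm''|+|m_1|=O_\eta(|m'|),\qquad
 Y=O_\eta\Bigl(\frac1{|q|^{1/2}\cL(q)}\Bigr).
\end{equation}

\section{An exact formula for the log-odds}\label{sec:exact}

Put $z=\chi+\frac14$ and $z_n=\chi_n+\frac14$. Equation \eqref{eq:P} has an
irregular singularity of rank one at infinity. By \cite[Ch.~7, \S2]{Ol} it
has a unique solution $f$ on $\{\Im x\ge0\}\setminus\{\pm1\}$ with
\[
 f(x)\sim x^{-1}e^{isx},\qquad f'(x)\sim isx^{-1}e^{isx}\qquad(x\to\infty).
\]
Restrict it to the imaginary axis by setting
\[
 g(y)=if(iy),\qquad U(y)=\sqrt{1+y^2}\,g(y),\qquad
 G(t)=\sqrt{\cosh t}\;g(\sinh t).
\]
Then $U''=(s^2+v)U$ with $v=\frac{\chi-s^2}{1+y^2}+\frac1{(1+y^2)^2}$, and
\begin{equation}\label{eq:Volt}
 U(y)=e^{-sy}+\int_y^\infty\frac{\sinh s(y'-y)}{s}\,v(y')U(y')\,dy' .
\end{equation}
Hence $g$ is entire in $z$, and real when $z$ is real. Likewise
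\begin{equation}\label{eq:G}
 G''=VG,\qquad V=z+s^2\sinh^2t+\frac1{4\cosh^2t},
\end{equation}
and $G\sim(\cosh t)^{-1/2}e^{-s\cosh t}$, $G'/G\sim-s\cosh t$ as
$t\to+\infty$. We extend $G$ to $\R$ by \eqref{eq:G} and define the
\emph{Jost function}
\[
 \Delta(z)=-\frac{G(0)G'(0)}s=-\frac{g(0)g'(0)}s .
\]
The Wronskian of $G(t)$ and $G(-t)$ is $2s\Delta$. Integrating
$(G(-t)/G(t))'=2s\Delta/G(t)^2$ gives
\begin{equation}\label{eq:ratio}
 G(-t)/G(t)=(\Delta+o(1))\,e^{2s\cosh t}\qquad(t\to+\infty).
\end{equation}
For $z\ge0$ we have $V>0$. Thus $G>0$ and $G'<0$ on $\R$, and $\Delta>0$.

Let $\psi$ be the solution of \eqref{eq:P} that is holomorphic at $1$, with
$\psi(1)=1$. For any two solutions, the bracket
$[f_1,f_2]=(x^2-1)(f_1f_2'-f_1'f_2)$ is constant. Since $f(0)=-ig(0)$ and
$f'(0)=-g'(0)$,
\begin{equation}\label{eq:J}
 J(z):=[\psi,f]=\psi(0)g'(0)-i\psi'(0)g(0).
\end{equation}

\begin{proposition}\label{prop:exact}
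\textup{(i)} $J(z)\ne0$ for $\Im z\le0$.
\textup{(ii)} $|J(z)|^2=c\,(1+\Delta(z))$ for real $z$.
\textup{(iii)} $\ell_n=\ln\Delta(z_n)$ for every $n$.
\end{proposition}

\begin{proof}
For real $x\ne\pm1$ consider the flux $j(x)=(x^2-1)\Im(\bar ff')$. It
satisfies $j'=(\Im z)|f|^2$ and $j(+\infty)=s$.

(i) If $J=0$, then $f$ is a multiple of $\psi$, so $j(1)=0$. Then
$s=\Im z\int_1^\infty|f|^2$, which forces $\Im z>0$.

(ii) Both exponents of \eqref{eq:P} at $1$ are zero. So there is a solution
$\omega=\frac12\psi\ln(x-1)+\omega_0$ with $\omega_0$ real and holomorphic
at $1$, and $[\psi,\omega]=1$. Write $f=J\omega+b\psi$. On $(1,\infty)$
both $\psi$ and $\omega$ are real, so $s=j=\Im(\bar bJ)$.

Passing above $1$ turns $\omega$ into $\tilde\omega+\frac{i\pi}2\psi$, with
$\tilde\omega$ real on $(-1,1)$. This replaces $b$ by $b+\frac{i\pi}2J$.
Hence $j=s-\frac\pi2|J|^2$ on $(-1,1)$. Since also
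$j(0)=g(0)g'(0)=-s\Delta$, we obtain (ii).

(iii) Take $z=z_n$, so that $\psi=\psi_n/\psi_n(1)$. On $(1,\infty)$ we
have $[\bar f,f]=2is$, and so $\psi=s^{-1}\Im(J\bar f)$. Thus
$\limsup_{x\to\infty}x|\psi(x)|=|J|/s$. On the other hand, integration by
parts in \eqref{eq:FT} gives
\[
 \mu_n\psi(x)=\frac{e^{isx}-(-1)^ne^{-isx}}{isx}+O(x^{-2}).
\]
Therefore $|\mu_n||J|=2$, and $\lambda_n=c/|J|^2=1/(1+\Delta(z_n))$.
\end{proof}

The relation $\lambda_n=c/|J|^2$ is the classical expression of $\lambda_n$
through the radial spheroidal function \cite{SP}. Form (iii) has two
advantages: it controls $1-\lambda_n$ as well as $\lambda_n$, and
\eqref{eq:G} has no turning point when $z>0$.

\section{Proofs of Theorem \ref{thm:main} and its corollaries}\label{sec:main}

Put $\kappa(q)=\frac12+\frac1{2q}$ for $0<q\le1$, and $\kappa(q)=\frac12$
for $q>1$.

\subsection{Variational bounds for the Jost function}

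\begin{lemma}\label{lem:var}
For all $z>0$ and $q>0$,
\begin{equation}\label{eq:var}
 2s\,m(z/s^2)\le\ln\Delta(z)\le
 2s\,m(q)+\frac{m_1(q)+2(z-s^2q)m'(q)}s .
\end{equation}
Moreover $m_1(q)\le2m'(q)\bigl(\kappa(q)-\frac14\bigr)$.
\end{lemma}

\begin{proof}
\emph{Step 1: the amplitude.}
Let $\phi(t)=(G(t)G(-t)/(s\Delta))^{1/2}$. Then
$\frac d{dt}\ln\frac{G(-t)}{G(t)}=2\phi^{-2}$, so $G$ is a multiple of
$\phi\exp(-\int_0^t\phi^{-2})$. Substitution in \eqref{eq:G} gives the
Ermakov--Milne equation \cite{Mi}
\[
 \phi''=V\phi-\phi^{-3},\qquad\phi'(0)=0 .
\]
By \eqref{eq:ratio}, $\phi^2\sim1/(s\cosh t)$ as $t\to\infty$. Hence
$\phi\phi'=1+\phi^2G'/G\to0$. For positive $h$ put
\[
 I_T(h)=\int_0^T\bigl(h'^2+Vh^2+h^{-2}\bigr)dt .
\]
Integrating by parts and using \eqref{eq:ratio} again,
\[
 I_T(\phi)=\phi(T)\phi'(T)+2\int_0^T\phi^{-2}dt
 =2s\cosh T+\ln\Delta+o(1).
\]

\emph{Step 2: the lower bound.}
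Let $P=s\sqrt{q+\sinh^2t}$. The substitution $y=\sinh t$ gives
\begin{equation}\label{eq:action}
 \int_0^TP\,dt=s\cosh T+s\,m(q)+o(1),\qquad
 \int_0^\infty\frac{dt}P=\frac{2m'(q)}s .
\end{equation}
If $q=z/s^2$, then $V\phi^2+\phi^{-2}\ge2\sqrt V\ge2P$. This proves the
lower bound.

\emph{Step 3: the upper bound.}
Let $q>0$ be arbitrary and take $h=P^{-1/2}$. The functional $I_T$ is
convex, and $\phi$ solves its Euler equation. Thus
\[
 I_T(h)\ge I_T(\phi)+2\phi'(T)\bigl(h(T)-\phi(T)\bigr)=I_T(\phi)+o(1),
\]
since $h/\phi\to1$ and $\phi\phi'\to0$. Also
$I_T(h)=\int_0^T(2P+h'^2+(V-P^2)h^2)\,dt$. By \eqref{eq:action}, the upper
bound follows once we show
\begin{equation}\label{eq:m1}
 \int_0^\infty\Bigl(h'^2+\frac{h^2}{4\cosh^2t}\Bigr)dt=\frac{m_1(q)}s .
\end{equation}

\emph{Step 4: evaluating $m_1$.}
Let $\langle\cdot\rangle$ denote the average over $(0,\infty)$ with weight
$((1+y^2)(q+y^2))^{-1/2}$. The total mass of this weight is $2m'$. Put
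$\vartheta=\langle q/(q+y^2)\rangle=-2qm''/m'\in(0,1)$. Integrating the
derivative of $y((1+y^2)(q+y^2))^{-1/2}$ gives
$\langle1/(1+y^2)\rangle=1-\vartheta$. So the second term in \eqref{eq:m1}
contributes $m'(1-\vartheta)/(2s)$. By parts, the first contributes
\[
 \frac1{4s}\int_0^\infty\frac{y^2\sqrt{1+y^2}}{(q+y^2)^{5/2}}\,dy
 =\frac{m'}{6s}\Bigl\langle\frac{1+2y^2}{q+y^2}\Bigr\rangle
 =\frac{m'}{6s}\Bigl(2+\frac{(1-2q)\vartheta}q\Bigr).
\]
The sum is $\frac{m'}s\bigl(\frac56-\frac{(5q-1)\vartheta}{6q}\bigr)=m_1/s$.
This proves \eqref{eq:m1}, and it shows that
\[
 \frac14+\frac{m_1}{2m'}=\frac23-\frac{(5q-1)\vartheta}{12q}.
\]
For $q\le1$ the right side is at most $\frac23+\frac1{12q}\le\kappa(q)$.
For $q>1$ we have $q/(q+y^2)\ge1/(1+y^2)$, so $\vartheta\ge\frac12$. The
right side is then at most $\frac23-\frac16=\kappa(q)$.
\end{proof}

\subsection{Sturm bounds for the differential eigenvalues}

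For $\chi_n>s^2$, the bounds $n<c\,a(\chi_n/s^2)<n+1$ are due to Osipov
\cite{Os} and to Bonami and Karoui \cite{BK1}. We need all $n$, and we need
the additional margin $\kappa$.

\begin{lemma}\label{lem:sturm}
\textup{(i)} $c\,a(\chi_n/s^2)\ge n$.
\textup{(ii)} If $c\,a(q)=n+1$, then $\chi_n<s^2q-\kappa(q)$.
\end{lemma}

\begin{proof}
For $q>0$ put $p=1-x^2$, $r=s^2(q-x^2)$ and $x_0=\min(1,\sqrt q)$. The
variable $\xi=\int_0^x\sqrt{r/p}$ maps $(-x_0,x_0)$ onto an interval of
length $\pi c\,a(q)$. Let $w=(pr)^{1/4}$ and $k=(1-x^2)/(q-x^2)$. Then
\[
 \frac{w_x}w=-\frac{x(1+k)}{2p},\qquad rw_{\xi\xi}=pw_{xx}-x(1-k)w_x .
\]
It follows that
\begin{equation}\label{eq:H}
 H:=-\frac{r\,w_{\xi\xi}}w
 =\frac{1+k}2+\frac{x^2\bigl((1-k)^2+4k^2\bigr)}{4p}\ge\kappa(q),
\end{equation}
with strict inequality for $x\ne0$. Here we used $k>0$, and $k\ge1/q$ when
$q\le1$.

(ii) The function $W=w\psi_n$ satisfies
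\[
 W_{\xi\xi}+\Bigl(1+\frac{H+\chi_n-s^2q}{r}\Bigr)W=0
\]
on an open interval of length $(n+1)\pi$. Suppose
$\chi_n\ge s^2q-\kappa(q)$. Then the coefficient $Q$ of $W$ exceeds $1$,
except possibly at one point.

If $W$ had no zero in some open subinterval of length $\pi$, then
$\int h_\xi^2\ge\int Qh^2$ would hold for all test functions $h$ on that
subinterval. By Fatou's lemma it would hold for the sine arch, which is
impossible. So $\psi_n$ has at least $n+1$ zeros, contrary to
Theorem~\ref{qt:SP}.

(i) We may assume $n\ge1$. Take $q=\chi_n/s^2$ and $Z=p\psi_n'/w$. From
$(p\psi_n')_\xi=-w^2\psi_n$ and $(\psi_n)_\xi=w^{-2}p\psi_n'$ we get
\[
 Z_{\xi\xi}+Z=w\,(1/w)_{\xi\xi}\,Z,\qquad
 w\,(1/w)_{\xi\xi}=\frac Hr+2\Bigl(\frac{w_\xi}w\Bigr)^2>0 .
\]
Any two zeros of $Z$, including zeros at the endpoints, are therefore at
$\xi$-distance at least $\pi$. Indeed, on a shorter closed interval there
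is a positive solution $S$ of $S''+S=0$. One of $\pm Z/S$ would have a
positive interior maximum. This is excluded because $(S^2(Z/S)_\xi)_\xi$
has the sign of $Z$.

It remains to find $n+1$ zeros of $Z$ in $[-x_0,x_0]$. Rolle's theorem
gives $n-1$ zeros of $\psi_n'$ between those of $\psi_n$. If $q\ge1$, then
$Z$ also vanishes at $\pm1$. If $q<1$, then on $[x_0,1]$ the function
$p\psi_n\psi_n'$ has derivative $p\psi_n'^2-r\psi_n^2\ge0$ and vanishes at
$1$. So $\psi_n\psi_n'<0$ on $[x_0,1)$. By parity, all zeros of $\psi_n$
lie in $(-x_0,x_0)$, and $\psi_n'$ vanishes between each extreme zero and
the nearer of $\pm x_0$.
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Recall that $2s=\pi c$. Proposition~\ref{prop:exact} and
Lemma~\ref{lem:var} give $\ell_n>2s\,m(\chi_n/s^2)$. With
Lemma~\ref{lem:sturm}(i), this is the left inequality of
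\eqref{eq:interlace}. Now choose $q$ with $c\,a(q)=n+1$. By
Lemmas~\ref{lem:var} and~\ref{lem:sturm}(ii),
\[
 \ell_n\le2s\,m(q)+\frac{2m'(q)}s\bigl(\chi_n-s^2q+\kappa(q)\bigr)<2s\,m(q),
\]
which is the right inequality.

Finally let $N=N_\delta(c)$. Then $\Lb\le\ell_N$, and $\Lb>\ell_{N-1}$ if
$N\ge1$. Since $\Xi$ is nonnegative and nondecreasing, \eqref{eq:main}
follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:plunge}]
Insert \eqref{eq:R} in \eqref{eq:main}. By \S\ref{sec:profile},
$R(\tau)=O(\tau^2)$ on $[-1,\infty)$ and $R(\tau)-R(-\tau)=O(\tau^3)$ on
$[0,1]$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tensor}]
Write $\varphi=\varphi_c(\Lb)$. Then $|\Lb|=O(|\varphi|)$ and
$\varphi=O(c)$, so $N_\delta(c)=c+\varphi+O(1+\varphi^2/c)$. A product of
eigenvalues exceeds $\delta$ only if each factor does. Hence
$N_\delta(c;d)\le N_\delta(c)^d$, which gives the upper bound.

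For the lower bound we refine the one-coordinate selection of \cite{Az}.
Put $\gamma=(1-\delta)/(dc^2)$ and $\delta'=\delta/(1-d\gamma)$. The
log-odds of $\delta'$ is $\Lb+\ln(1-c^{-2})$, and
$\ln(1/\gamma)\le|\Lb|+O_d(\ln c)$. So Corollary~\ref{cor:plunge} gives
\[
 N':=N_{\delta'}(c)=c+\varphi+O(1+\varphi^2/c),\qquad
 M:=N_{1-\gamma}(c)=c+O_d(|\varphi|+\ln^2c).
\]
If $d-1$ indices are below $M$ and the remaining one is below $\max(M,N')$,
then the product of the eigenvalues exceeds $\delta$. Hence
\[
 N_\delta(c;d)\ge M^d+dM^{d-1}(N'-M)=N'^d+O_d\bigl(c^{d-2}(N'-M)^2\bigr).
\]
This matches the upper bound. The formula for $\Lambda_\delta(c;d)$ follows
because $\varphi_c$ is odd.
\end{proof}

\section{Asymptotics of the Jost function}\label{sec:jost}

\subsection{Zeros, growth, and the negative axis}

\begin{lemma}\label{lem:entire}
\textup{(i)} $J$ and $\Delta$ are entire of order at most $\frac12$. The
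zeros of $\Delta$ are negative. In particular $\Delta$ increases on
$[0,\infty)$, $|\Delta(z)|\le\Delta(|z|)$, and $\Im\ln\Delta(z)$ has the
sign of $\Im z$.

\textup{(ii)} If $s\ge2$ and $z\le-s^2/2$, then
$|\Delta(z)|\le Ce^{-\sqrt{|z|}/2}$.
\end{lemma}

Here $\ln\Delta$ is the branch on $\mathbb C\setminus(-\infty,0]$ that is
real for $z>0$.

\begin{proof}
(i) Fix $s$. Iterating
$(1-x^2)\psi'(x)=\int_x^1(\chi-s^2y^2)\psi(y)\,dy$ on $[0,1]$ shows that
$\psi$ is entire in $z$, and that
$|\psi|\le\sum_k(|\chi|+s^2)^k/k!^2=e^{O(|z|^{1/2})}$ for large $|z|$. The
same bound follows for $\psi'(0)$.

By \eqref{eq:Volt}, $U$ and $U'$ are $e^{O(|z|^{1/2})}$ at $y=|z|^{1/2}$.
The range $0\le y\le|z|^{1/2}$ is a $t$-interval of length $O(\ln|z|)$ on
which $V=O(|z|)$. By Gronwall's inequality for \eqref{eq:G}, $g(0)$ and
$g'(0)$ are $e^{O(|z|^{1/2}\ln|z|)}$. This bounds the order.

If $\Delta(z)=0$, then $G$ is even or odd. Hence
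$\int_\R(|G'|^2+V|G|^2)=0$, which forces $z<0$. The other claims follow
from the Hadamard product, which has genus zero.

(ii) Here $v<0$, and $Q=s^2+v$ increases on $[0,\infty)$ from
$Q(0)=1-|\chi|<0$. Its zero $y_0$ satisfies $s^2y_0^2\ge|\chi|-1$. For
$y\ge y_0$ we have $U>0>U'$, and then \eqref{eq:Volt} gives $U\le e^{-sy}$
and $|U'|\le se^{-sy}$. On $[0,y_0]$ the energy $F=U'^2+(1-Q)U^2$ satisfies
\[
 -F'=Q'U^2-2UU'\le\Bigl(\frac{Q'}{1-Q}+1\Bigr)F .
\]
Hence $2s|\Delta|\le F(0)\le(1+s^2)|\chi|e^{-(2s-1)y_0}$. Since
$s^2\le2|z|$, this implies (ii).
\end{proof}

\subsection{Liouville--Green expansions}

We use the standard Volterra form of the Liouville--Green method
\cite[Ch.~6]{Ol}. Consider $Z''=(P^2+r)Z$ on $\R$, with $P$ even and
$\Re P$ bounded below by a positive number. Put
\[
 h=P^{-1/2},\qquad\xi(t)=\int_0^tP,\qquad\rho=\tfrac12(rh^2-hh''),
\]
and assume $\rho\in L^1$. The solution that decays at $+\infty$ is
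$Z=he^{-\xi}w$, where
\[
 w(t)=1+\int_t^\infty\bigl(1-e^{-2(\xi(t')-\xi(t))}\bigr)\rho(t')w(t')\,dt'.
\]
Iterating, and passing to the limit at $-\infty$, gives
\begin{equation}\label{eq:T}
 T:=\lim_{t\to+\infty}e^{-2\xi(t)}\frac{Z(-t)}{Z(t)}
 =1+\sum_{k\ge1}\ \int\limits_{t_1<\dots<t_k}\prod_{j=1}^k\rho(t_j)
 \prod_{j=1}^{k-1}\bigl(1-e^{-2(\xi(t_{j+1})-\xi(t_j))}\bigr)\,dt .
\end{equation}
The $k$-th term has modulus at most $2^{k-1}\|\rho\|_1^k/k!$.

\begin{lemma}\label{lem:wkb}
Let $\Re z>0$, $q=z/s^2$ and $\beta=|z|^{-1/2}+s/|z|$. Then
$m_1(q)/s=O(\beta)$. If $\beta$ is below an absolute constant, then
\[
 \ln\Delta(z)=2s\,m(q)+m_1(q)/s+O(\beta^2).
\]
\end{lemma}

\begin{proof}
Take $P^2=z+s^2\sinh^2t$ and $r=1/(4\cosh^2t)$. By \eqref{eq:ratio} and
\eqref{eq:action}, $T=\Delta e^{-2sm(q)}$. By \eqref{eq:m1} and analytic
continuation, $\int_\R\rho=m_1(q)/s$. Since $|P|^2\asymp|z|+s^2\sinh^2t$,
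we have $|hh''|\le Cs^2\cosh^2t/|P|^3$. Hence
\[
 \|\rho\|_1\le\frac C{|z|^{1/2}}
 +C\int_0^\infty\frac{s^2(1+y)\,dy}{(|z|+s^2y^2)^{3/2}}\le C\beta .
\]
Now \eqref{eq:T} gives $T=1+m_1(q)/s+O(\beta^2)$.
\end{proof}

For the first few eigenvalues $\beta$ is not small, and we compare with the
harmonic oscillator instead.

\begin{lemma}\label{lem:weber}
Let $s$ be large, $s/2\le z\le s^2$ and $\tilde q=(z+\frac38)/s^2$. Then
\[
 \ln\Delta(z)=2s\,m(\tilde q)-B(s\tilde q/2)+O(1/s).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: a change of variable.}
Put $\zeta=2\sinh(t/2)$, $\gamma=1+\zeta^2/4$ and $Z=\gamma^{1/4}G$. In the
variable $\zeta$, equation \eqref{eq:G} becomes $Z''=(P^2+r)Z$ with
\[
 P^2=s^2\Bigl(\zeta^2+\frac{\tilde q}\gamma\Bigr),\qquad
 r=\frac1\gamma\Bigl(\frac1{4\cosh^2t}-\frac38\Bigr)
 +\frac{(\gamma^{1/4})''}{\gamma^{1/4}} .
\]
The shift $\frac38$ makes $r(0)=0$, so $|r|\le C\min(\zeta^2,\zeta^{-2})$.
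Since $P\,d\zeta=s\sqrt{\tilde q+\sinh^2t}\,dt$, we have
$T=\Delta e^{-2sm(\tilde q)}$.

\emph{Step 2: the model.}
Take $P_0^2=s^2(\zeta^2+\tilde q)$ and $r_0=0$. Put $\alpha=s\tilde q/2$
and $X=\sqrt{2s}\,\zeta$. The decaying solution $Z_0$ is the parabolic
cylinder function of parameter $\alpha$ and argument $X$. By
\cite[\S\S12.2, 12.9]{DLMF} and direct integration,
\[
 \frac{Z_0(-\zeta)}{Z_0(\zeta)}\sim
 \frac{\sqrt{2\pi}\,X^{2\alpha}e^{X^2/2}}{\Gamma(\frac12+\alpha)},\qquad
 2\xi_0=\frac{X^2}2+\alpha+\alpha\ln\frac{X^2}\alpha+o(1).
\]
Thus $T_0=e^{-B(\alpha)}\ge1$.

\emph{Step 3: comparison.}
We have $P^2=P_0^2(1-\tilde qb)$ with
$b=\zeta^2/((\zeta^2+\tilde q)(4+\zeta^2))$. Here $0\le b\le\frac14$, and
$|b^{(j)}|\le C(\zeta^2+\tilde q)^{-j/2}$ for $j=1,2$. Consequently
\[
 |\rho_0|\le\frac{C}{s(\zeta^2+\tilde q)^{3/2}},\qquad
 |\rho-\rho_0|\le\frac{C\tilde q}{s(\zeta^2+\tilde q)^{3/2}}
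 +\frac{C|r|}{s|\zeta|}.
\]
So $\|\rho_0\|_1\le C/(s\tilde q)\le C$ and $\|\rho-\rho_0\|_1\le C/s$.
Also $P/P_0=1+O(\tilde q)$ and $P/P_0\ge\frac12$, so corresponding
exponentials in \eqref{eq:T} differ by $O(\tilde q)$. Comparing the two
series term by term gives
\[
 |T-T_0|\le C\bigl(\|\rho-\rho_0\|_1+\tilde q\|\rho_0\|_1\bigr)\le C/s .
 \qedhere
\]
\end{proof}

\section{The counting phase}\label{sec:phase}

\subsection{An exact quantization rule}

From now on the spectral variable is $q=z/s^2$. Put
\[
 q_n=z_n/s^2,\qquad \ell(q)=\ln\Delta(s^2q),\qquad
 E(q)=c^{-1/2}\,\overline{J(s^2\bar q)} .
\]
By Proposition~\ref{prop:exact}(i), the entire function $E$ has no zeros in
$\Im q\ge0$. On that half-plane let $\cV$ be $\frac{2i}\pi\ln E$ plus a
real constant. Write $\theta=\Re\cV$ on $\R$, and choose the constant so
that $\theta(q_0)=\frac12$. By Proposition~\ref{prop:exact}(ii),
\begin{equation}\label{eq:ImV}
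 \Im\cV(q)=\frac1\pi\ln\bigl(1+\Delta(s^2q)\bigr)\qquad(q\in\R).
\end{equation}

\begin{lemma}\label{lem:phase}
The function $\theta$ is strictly increasing, and $\theta(q_n)=n+\frac12$.
For fixed $s\ge2$ we have $\Im\cV=O((1+|q|)^{3/4})$ on $\Im q\ge0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:entire}, $E(q)=E(0)\prod_k(1-q/w_k)$ with $\Im w_k<0$.
Each factor has strictly decreasing argument on $\R$, so $\theta$
increases. For $q>0$ we have $g(0)g'(0)\ne0$. By \eqref{eq:J}, $E(q)$ is
then real or purely imaginary exactly when $\psi(0)\psi'(0)=0$, that is,
exactly at the points $q_n$. Hence $\theta(q_{n+1})=\theta(q_n)+1$.

Next, $\Im\cV=\frac2\pi\ln|E|$, and the order of $E$ gives the upper bound.
The product gives $|E(q)|\ge|E(\Re q)|$. Finally $\inf_\R|E|>0$, by
\eqref{eq:ImV} and Lemma~\ref{lem:entire}.
\end{proof}

\subsection{Recovering the phase from the modulus}

We know $\Im\cV$ on $\R$ from \S\ref{sec:jost}, and we now recover $\cV$
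from it. The two approximants are
\[
 \cV_0(q)=c\,\fa(q)+\frac{\cD\fa(q)}{\pi s},\qquad
 \cW(\ell)=c\,\fX\Bigl(\frac\ell{2s}\Bigr)
 -\frac{2i}\pi B\Bigl(-\frac{i\ell}{2\pi}\Bigr)
 +\frac1sY\Bigl(m^{-1}\Bigl(\frac\ell{2s}\Bigr)\Bigr).
\]
By \eqref{eq:B}, for real $\ell>-2s$,
\begin{equation}\label{eq:Wreal}
 \Im\cW(\ell)=\frac1\pi\ln(1+e^\ell),\qquad
 \Re\cW(\ell)=\Psi_c(\ell)+\frac1sY\bigl(m^{-1}(\ell/2s)\bigr).
\end{equation}

\begin{proposition}\label{prop:phase}
For large $s$,
\begin{equation}\label{eq:outer}
 \theta(q)=c\,a(q)+\frac{\cD a(q)}{\pi s}+O(s^{-2})\qquad(0\le q\le\tfrac34).
\end{equation}
For each $\eta>0$ and $s\ge s_\eta$,
\begin{equation}\label{eq:inner}
 \cV(q)=\cW(\ell(q))+O_\eta\Bigl(\frac{\cL(q)}{s^2|q|}\Bigr)
 \qquad(\Re q\ge\eta,\ \Im q\ge0).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: the approximants match.}
Let $\Re q\ge\eta$ and $\Im q\ge0$. Constants in this step depend on
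$\eta$. Lemma~\ref{lem:wkb} gives
\begin{equation}\label{eq:ellq}
 \ell(q)=2s\,m(q)+m_1(q)/s+O(s^{-2}|q|^{-1}).
\end{equation}
By \eqref{eq:sizes} and Rouch\'e's theorem, $\hat q=m^{-1}(\ell(q)/2s)$
exists, and
\[
 \hat q=q+\frac{m_1(q)}{2s^2m'(q)}+O\Bigl(\frac1{s^3|q\,m'(q)|}\Bigr).
\]
Also $\Im\hat q\ge0$, because $\Im\ell(q)\ge0$.

Suppose in addition that $|q-1|\ge\frac15$. Then
$|\fa'|+|q\fa''|=O(|m'|)$ between $q$ and $\hat q$, and Taylor's formula
gives
\[
 \cV_0(q)=c\,\fa(\hat q)+\frac{m'\cD\fa-\fa'\cD m}{\pi s\,m'}(q)
 +O(s^{-2}|q|^{-1}).
\]
By \eqref{eq:PF}, the middle term equals
\[
 \frac{5q-1}{48s\,q(1-q)m'(q)}=\frac{Y(q)}s-\frac1{12s\,m(q)} .
\]
Within the stated error we may replace $q$ by $\hat q$ here, which gives
$Y(\hat q)/s-1/(6\ell)$. By \eqref{eq:B},
$-\frac{2i}\pi B(-\frac{i\ell}{2\pi})=-1/(6\ell)+O(|\ell|^{-3})$. Hence
\begin{equation}\label{eq:match}
 \cV_0(q)=\cW(\ell(q))+O(s^{-2}|q|^{-1})\qquad(|q-1|\ge\tfrac15).
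\end{equation}

\emph{Step 2: gluing.}
Fix a smooth real cutoff $\omega$, equal to $1$ on $|q-1|\le\frac15$ and to
$0$ on $|q-1|\ge\frac14$. On $\Im q\ge0$ put
\[
 \cE=\cV-\omega\,\cW\circ\ell-(1-\omega)\cV_0 .
\]
By \eqref{eq:match}, $\bar\partial\cE=O(s^{-2})$, and $\bar\partial\cE$ is
supported in $|q-1|\le\frac14$. On $\R$, \eqref{eq:ImV} and
\eqref{eq:Wreal} give
\[
 b:=\Im\cE=\frac{1-\omega}\pi\times
 \begin{cases}
 \ell-2sm-m_1/s+\ln(1+e^{-\ell}),&q>1,\\
 \ln(1+\Delta(s^2q)),&q<1.
 \end{cases}
\]
On the disc $|q|\le\frac9{10}$, Lemmas~\ref{lem:entire} and~\ref{lem:var}
give $|\Delta(s^2q)|\le Ce^{2sm(9/10)}$, which is exponentially small in
$s$. Combine this with \eqref{eq:ellq}, Cauchy's estimates, and
Lemma~\ref{lem:entire}(ii). We obtain
\[
 |b(q)|+(2+q)|b'(q)|\le\frac{C}{s^2(2+q)}\quad(q\ge-\tfrac12),\qquad
 |b(q)|\le Ce^{-s\sqrt{|q|}/2}\quad(q\le-\tfrac12).
\]

\emph{Step 3: the error is a Cauchy transform.}
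Let
\[
 \cE_1(q)=\frac1\pi\int_\R\frac{b(t)\,dt}{t-q}
 +\frac1\pi\iint_{\Im w>0}\Bigl(\frac{\bar\partial\cE(w)}{q-w}
 +\frac{\overline{\bar\partial\cE(w)}}{q-\bar w}\Bigr)dA(w).
\]
The bounds of Step 2 give
\begin{equation}\label{eq:E1}
 |\cE_1(q)|\le\frac{C\cL(q)}{s^2(1+|q|)}\qquad(\Re q\ge0,\ \Im q\ge0).
\end{equation}
For the line integral, one subtracts $b(\Re q)$ on the interval
$|t-\Re q|\le(1+\Re q)/2$ and uses the bound on $b'$ there.

The difference $\cE-\cE_1$ is holomorphic in $\Im q>0$. Its imaginary part
vanishes on $\R$, and it is $O((1+|q|)^{3/4})$ by Lemma~\ref{lem:phase}. By
reflection and Liouville's theorem, $\cE-\cE_1$ is a real constant.

To find the constant, fix $s$ and let $n\to\infty$. By \eqref{eq:large} and
Theorem~\ref{qt:SP},
\[
 \Re\cE(q_n)=n+\tfrac12-\sqrt{z_n}+o(1)\to0 .
\]
Also $\cE_1(q_n)\to0$. Hence $\cE=\cE_1$. Now \eqref{eq:E1} gives
\eqref{eq:outer}, and together with \eqref{eq:match} it gives
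\eqref{eq:inner}.
\end{proof}

\section{Proofs of Theorem \ref{thm:eig} and Corollary \ref{cor:half}}
\label{sec:eig}

\begin{proof}[Proof of Theorem \ref{thm:eig}]
Define $q^*$ by $c\,a(q^*)=\nu$, so that
$\pi c\,\Xi^{-1}(\nu/c)=2s\,m(q^*)$. Let $s_0$ be a large absolute
constant. By \eqref{eq:B},
\begin{equation}\label{eq:PsiXi}
 |\Psi_c(\ell)-c\,\Xi(\ell/2s)|\le\min\bigl(\tfrac14,\,C/|\ell|\bigr).
\end{equation}
In particular the equation $\Psi_c(\ell)=\nu$ has a solution.

\emph{Step 1: $s\ge s_0$ and $n\le c/2$.}
Lemma~\ref{lem:sturm}(ii) and the bound $a(q)\ge\pi q/4$ on $[0,1]$ give
$q_n\le\frac34$. So \eqref{eq:outer} applies, with $\theta(q_n)=\nu$. It
shows first that $q_n\asymp\nu/s$ and $z_n\ge s/2$.

Put $\tilde q=q_n+3/(8s^2)$. Since $\cD a(0)=\frac{3\pi}{16}=\frac34a'(0)$,
formula \eqref{eq:outer} becomes $\nu=c\,a(\tilde q)+O(q_n/s)$. Thus
$q^*=\tilde q+O(q_n/s^2)$, and
\[
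 2s\,m(\tilde q)-2s\,m(q^*)=O\bigl(q_n\ln(2/q_n)/s\bigr)=O(1/s).
\]
Also $s\tilde q/2\asymp\nu$ and $s\tilde q/2=\nu(1+O(q_n))$. By
\eqref{eq:B}, $B(s\tilde q/2)-B(\nu)=O(q_n/\nu)=O(1/s)$.
Lemma~\ref{lem:weber} now gives $\ell_n=2s\,m(q^*)-B(\nu)+O(1/s)$.

\emph{Step 2: $s\ge s_0$ and $n>c/2$.}
By Lemma~\ref{lem:sturm}, $q_n\ge\frac12$ and $s\sqrt{q_n}\asymp n$. Take
real parts in \eqref{eq:inner}, and use \eqref{eq:Wreal} and
\eqref{eq:sizes}. This gives
\[
 |\Psi_c(\ell_n)-\nu|\le\frac{C}{n\,\cL(\ell_n/2s)} .
\]
Both $\ell_n$ and $\ell_n^*$ exceed $2s\,m(\frac12)$, by
\eqref{eq:interlace} and \eqref{eq:PsiXi}. It therefore suffices to prove
\[
 \Psi_c'(\ell)\ge\frac1{C\cL(\tau)}
 \qquad\text{for }\tau=\ell/2s\ge m(\tfrac12).
\]
For $|\ell|\le1$, the second form of \eqref{eq:Psi} gives
$\Psi_c'=\pi^{-2}\ln c+O(1)$. For $|\ell|\ge1$, the first form gives
$\Psi_c'=\pi^{-1}\Xi'(\tau)+O(\ell^{-2})$. If $|\ell|\le\sqrt s$, then
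$\Xi'(\tau)\ge\frac1{2\pi}\ln s-C$. If $|\ell|\ge\sqrt s$, then
$\Xi'(\tau)\ge1/(C\cL(\tau))$ by \S\ref{sec:profile}, and this dominates
$\ell^{-2}$. The bound follows.

\emph{Step 3: $s\le s_0$.}
Now $1+n+c\asymp\nu$. Since $z_n\ge\nu^2$, Lemma~\ref{lem:var} and the
first claim of Lemma~\ref{lem:wkb} give $\ell_n=2s\,m(q_n)+O(1/\nu)$. We
claim that
\begin{equation}\label{eq:smallS}
 z_n=\nu^2+\tfrac12s^2+O(s^2/\nu),\qquad
 s^2q^*=\nu^2+\tfrac12s^2+O(s^2/\nu).
\end{equation}
For bounded $n$ the first formula is contained in Theorem~\ref{qt:SP}. For
large $n$, view $s^2x^2$ as a perturbation of the Legendre operator. Its
norm is $s^2$, and the gap around $n(n+1)$ is at least $2n$. The mean of
$x^2$ in the $n$-th Legendre state is $\frac12+O(n^{-2})$. First-order
perturbation theory, with remainder $O(s^4/n)$, gives the formula. The
second formula follows from \eqref{eq:large} if $\nu/s$ is large.
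Otherwise $s\asymp\nu\asymp1$, and it is trivial.

Both numbers in \eqref{eq:smallS} are at least $\nu^2$, because
$a(q)\le\frac\pi2\sqrt q$. Between them, the $z$-derivative of
$2s\,m(z/s^2)$ is $O(\cL(\nu/s)/\nu)$. Since $s^2\cL(\nu/s)=O(\nu)$, we get
\[
 \ell_n=2s\,m(q^*)+O(1/\nu).
\]
As $B(\nu)=O(1/\nu)$, this settles the case $n\le c/2$.

Let $n>c/2$. On $|t-\nu|\le\frac14$, the function $2s\,\Xi^{-1}(t/c)$ has
derivative $O(\cL(\nu/s))$. By \eqref{eq:PsiXi},
\[
 |\ell_n^*-2s\,m(q^*)|\le C\cL(\nu/s)\min(1,1/|\ell_n^*|).
\]
If $\nu/s$ is large, then $\ell_n^*\asymp\nu\cL(\nu/s)$ by
\eqref{eq:large}. Otherwise $s\asymp\nu\asymp1$. In both cases the right
side is $O(1/\nu)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:half}]
For bounded $c$, use \eqref{eq:main} and \eqref{eq:PsiXi}. Let $c$ be large
and put $n_1=\lfloor c/2\rfloor$. Then $\ell_{n_1}\le-c/C$ by
\eqref{eq:interlace}.

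If $\Lb\ge\ell_{n_1}$, then $\Lb=\ell(q)$ for some $q\ge\frac14$.
Lemma~\ref{lem:phase} gives $|N_\delta-\theta(q)|\le\frac12$, and
\eqref{eq:inner} gives $\theta(q)=\Psi_c(\Lb)+O(1/c)$. This case includes
all $\delta\le\frac12$.

If $\Lb<\ell_{n_1}$, then $\Psi_c(\Lb)=c\,\Xi(\Lb/2s)+O(1/c)$. Let
$n\le n_1$. On the set where $c\,\Xi\le n+1$ we have
$\Xi'\le C/\ln(2c/\nu)$. So \eqref{eq:interlace} and Theorem~\ref{thm:eig}
give
\[
 |c\,\Xi(\ell_n/2s)-\nu|\le\frac{C}{\nu\ln(2c/\nu)}\le\frac{C}{\ln c}.
\]
The claim follows from the monotonicity of $\Xi$, as in the proof of
\eqref{eq:main}.
\end{proof}

\section{Signed determinant asymptotics}\label{sec:det}

We prove Theorem~\ref{thm:det}. In this section all constants may depend on
$\epsilon$, and $s$ is large. Let $N(\ell)=\#\{n:\ell_n<\ell\}$ and
\[
 K_u(\ell)=\frac1{1+e^{\ell-u}}-\frac1{1+e^\ell}
 =\int_0^u\frac{dv}{4\cosh^2((\ell-v)/2)} .
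\]
Since $1+(e^u-1)\lambda_n=(e^{\ell_n}+e^u)/(e^{\ell_n}+1)$,
\[
 \ln\det(I+(e^u-1)S_c)=\int_\R N(\ell)K_u(\ell)\,d\ell .
\]
Put $\ell_*=-(2-\epsilon)s$, so that $\min(u,0)\ge\ell_*+\epsilon s$. The
range $\ell<\ell_*$ contributes $O(se^{-\epsilon s})$. For $\ell\ge\ell_*$
we regard $\theta$ as a function of $\ell=\ell(q)$, and we split
$N=\theta+(N-\theta)$.

\subsection{A sector of holomorphy}

Choose $\eta>0$ with $m(2\eta)<-1+\epsilon/2$. The curve $m(2\eta+i\R)$
meets $\R$ only at $m(2\eta)$, and it tends to infinity in the directions
$\pm\pi/4$. So, for small $\alpha>0$, the sector
\[
 \Sigma=\{\sigma:0\le\arg(\sigma+1-\epsilon/2)\le\alpha\}
\]
lies in $m(\{\Re q>2\eta\})$. By \eqref{eq:ellq} and Rouch\'e's theorem,
the inverse $q(\ell)=m^{-1}(\ell/2s)+O(s^{-2})$ is holomorphic on
$2s\Sigma$. Thus \eqref{eq:inner} applies there.

After decreasing $\alpha$, we have on $\Sigma$
\begin{equation}\label{eq:Xsector}
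 \Re\fX'(\sigma)\ge\frac1{C\cL(\sigma)},\qquad
 \Re\fX'(\sigma)\ge\frac1\pi\ln\frac1{|\sigma|}-C,\qquad
 |\fX''(\sigma)|\le\frac C{|\sigma|}.
\end{equation}
Near $0$ these bounds follow from \eqref{eq:Xnear}. Near infinity they
follow from $\fX'=i+\frac{\pi}{\ln16q}(1+O(1/q))$, where $\sigma=m(q)$. In
between they follow by continuity from $\Xi'>0$.

\subsection{The smooth part}

By \eqref{eq:inner} and \eqref{eq:Wreal},
\[
 \theta=\Psi_c(\ell)+s^{-1}\tilde Y(\ell/2s)+O\bigl(s^{-2}\cL(q)/q\bigr),
 \qquad\tilde Y=Y\circ m^{-1}.
\]
The remainder contributes $O(1/s)$, since $|K_u|\le1$ and
$d\ell=O(s\cL(q)q^{-1/2})\,dq$.

The first three terms in the second form of \eqref{eq:Psi} may be
integrated over all of $\R$, at an exponentially small cost. They give
\[
 uc+\frac{u^2}{2\pi^2}\ln(2\pi c)+A(u),\qquad
 A(u)=-\frac2\pi\int_\R\arg\Gamma\Bigl(\frac12+\frac{i\ell}{2\pi}\Bigr)
 K_u(\ell)\,d\ell .
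\]
Note that $A(u)$ does not depend on $c$.

By reflection, $R$ and $\tilde Y$ are holomorphic on the union of $\Sigma$
and its mirror image. Cauchy's estimates give
$|R^{(4)}(\sigma)|+|\tilde Y''(\sigma)|\le C(2+\sigma)^{-2}$ for real
$\sigma\ge-1+3\epsilon/4$. The density $1/(4\cosh^2(t/2))$ is even, has
variance $\pi^2/3$, and decays exponentially. Expand about $\ell=v$ in the
integral form of $K_u$. This yields
\[
 \int_{\ell_*}^\infty\Bigl(cR+\frac{\tilde Y}s\Bigr)
 \Bigl(\frac\ell{2s}\Bigr)K_u(\ell)\,d\ell
 =\pi c^2\int_0^\tau R+\frac\pi6R'(\tau)+2\int_0^\tau\tilde Y+O(s^{-2}).
\]
By \eqref{eq:Y} and $m'(1)=\pi/4$, with $q=m^{-1}(\tau)$,
\[
 2\int_0^\tau\tilde Y=\int_1^q\Bigl(\frac{m'(t)}{6m(t)}-\frac1{6(t-1)}
 -\frac1{24t}\Bigr)dt=\frac16\ln\frac{4\tau}{\pi(q-1)q^{1/4}} .
\]
We have found the first two lines of \eqref{eq:det}, with $A(u)$ in place
of the Barnes term.

\subsection{The oscillatory part}

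\emph{Step 1: an analytic form of the sawtooth.}
On $2s\Sigma$ put $\Omega(\ell)=(1+e^\ell)^2e^{2\pi i\cV(q(\ell))}$. By
Proposition~\ref{prop:exact}(ii), $1+e^\ell=E(q)\overline{E(\bar q)}$.
Hence $|\Omega|=|E(\bar q)/E(q)|^2$, which is less than $1$ for
$\Im\ell>0$ by the product for $E$. On the real axis
$\Omega=e^{2\pi i\theta}$, and $N$ is the integer nearest to $\theta$.
Thus, away from the points $\ell_n$,
\[
 N-\theta=-\frac1\pi\Im\ln(1+\Omega).
\]
Put $\Xi_-(\sigma)=\fX(\sigma)$ and $\Xi_+(\sigma)=\fX(\sigma)-i\sigma$.
These continue $\Xi$ from $\sigma<0$ and from $\sigma>0$. For
$\pm\Re\ell\ge0$, formula \eqref{eq:inner} reads
\begin{equation}\label{eq:Omega}
 \Omega=(1+e^{\mp\ell})^2\exp\Bigl(2\pi ic\,\Xi_\pm\Bigl(\frac\ell{2s}\Bigr)
 +4B\Bigl(-\frac{i\ell}{2\pi}\Bigr)+O\bigl(s^{-1}|q(\ell)|^{-1/2}\bigr)\Bigr).
\end{equation}
Integrating \eqref{eq:Xsector} vertically from the real axis gives
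\begin{equation}\label{eq:decay}
 |\Omega(\ell)|\le C\exp\Bigl(-\frac{\Im\ell}{C\cL(\ell/2s)}\Bigr).
\end{equation}

\emph{Step 2: rotating the contour.}
The poles of $K_u$ in the upper half-plane lie at $i\pi k$ and $u+i\pi k$,
with $k$ odd. Choose a ray from $\ell_*$, at an angle in
$[\alpha/3,2\alpha/3]$, that crosses the lines $\Re\ell=0$ and $\Re\ell=u$
at distance at least $1$ from these poles. This is possible because each
line excludes a proportion $\frac1\pi+o(1)$ of the slopes. Then $K_u=O(1)$
on the ray.

Since $|\Im\ln(1+\Omega)|\le\pi/2$, the derivative of $\ln(1+\Omega)$ is
$O(1/\Im\ell)$ on and below the ray. With \eqref{eq:decay}, this gives
\[
 |\ln(1+\Omega)|\le C\ln\bigl(2+\cL(\ell/2s)/\Im\ell\bigr)
\]
there. As $K_u$ decays exponentially at infinity, we may rotate
$\int_{\ell_*}^\infty K_u\ln(1+\Omega)\,d\ell$ onto the ray.

The integral over the ray is exponentially small in $s$. On the part with
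$\Re\ell\le\ell_*+\epsilon s/2$ we have $K_u=O(e^{-\epsilon s/2})$. On the
rest we have $\Im\ell\ge(s+|\ell|)/C$, and \eqref{eq:decay} applies.

The poles $i\pi k$ contribute nothing, because $\Omega$ vanishes there. At
$u+i\pi k$ the first term of $K_u$ has residue $-1$. Put
$\Omega_k=\Omega(u+i\pi k)$ if this point lies below the ray, and
$\Omega_k=0$ otherwise. Then
\[
 \int_{\ell_*}^\infty(N-\theta)K_u\,d\ell
 =2\sum_{k=1,3,\dots}\ln|1+\Omega_k|+O(1/s).
\]

\emph{Step 3: the residues.}
Let $\Omega_k^0=e^{2\pi ic\,\Xi(\tau)-2\pi k\,\Xi'(\tau)}$, and write
$\cL=\cL(\tau)$ and $\gamma=\min(1,(1+|u|)/s)$. In \eqref{eq:Omega}, use
the larger of the two lower bounds in \eqref{eq:Xsector} for
$0\le\Im\ell\le\pi$, and the first one above that height. This gives
\[
 |\Omega_k|+|\Omega_k^0|\le C\gamma^2e^{-k/(C\cL)} .
\]
If $|u|\le\sqrt s$, then $\sum\ln|1+\Omega_k|$ and $\sum\ln|1+\Omega_k^0|$
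are both $O(1/s)$.

Suppose $|u|>\sqrt s$. The terms with $k>|u|^{1/4}$ contribute $O(1/s)$ to
each sum. For the others, expand $\Xi_\pm(\tau+ik/c)$ in \eqref{eq:Omega}
to first order, using the last bound in \eqref{eq:Xsector}. This gives
\[
 \Omega_k=\Omega_k^0\bigl(1+O(\cL k^2/|u|)\bigr).
\]
Since $1-|\Omega_k^0|\ge1/(C\cL)$, these terms change the sum by at most
\[
 C\,\frac{\gamma^2\cL^2}{|u|}\sum_kk^2e^{-k/(C\cL)}
 \le C\,\frac{\gamma^2\cL^5}{|u|}\le\frac Cs .
\]
We have found the third line of \eqref{eq:det}.

\subsection{The constant and the small-coupling expansion}

We have proved \eqref{eq:det} with $A(u)$ in place of the Barnes term. Let
$|u|\le c$. By \S\ref{sec:profile},
\[
 \pi c^2\int_0^\tau R=\frac{u^3}{4\pi^4c}+O\Bigl(\frac{u^4}{c^2}\Bigr),\qquad
 \frac\pi6R'(\tau)=\frac\tau{4\pi}+O(\tau^2).
\]
The logarithm in the second line of \eqref{eq:det} is
$-\frac\tau{4\pi}+O(\tau^2)$, and the series is $O(\tau^2)$. This proves
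\eqref{eq:cubic}. Finally, fix $u$ and let $c\to\infty$. Comparison with
Theorem~\ref{qt:BW} gives $A(u)=4\ln|\BG(1+\frac{iu}{2\pi})|$. The proof of
Theorem~\ref{thm:det} is complete. \qed

\section{Summary of parameter ranges}

\begin{center}
\small
\begin{tabular}{@{}llll@{}}
\toprule
Quantity & Range & Error & Result\\
\midrule
$N_\delta(c)$ & $c>0$, $0<\delta<1$ & less than $1$ & Theorem \ref{thm:main}\\
$N_\delta(c)$ & $c\ge2$, $0<\delta<1$ & $\frac12+O(1/\ln c)$ & Corollary \ref{cor:half}\\
$N_\delta(c)$ & $c\ge2$, $0<\delta\le\frac12$ & $\frac12+O(1/c)$ & Corollary \ref{cor:half}\\
$\ell_n$ & $c>0$, $n\ge0$ & $O(1/(1+n+c))$ & Theorem \ref{thm:eig}\\
$\ln\det(I+(e^u-1)S_c)$ & $c\ge c_\epsilon$, $u\ge-(1-\epsilon)\pi c$ & $O_\epsilon(1/c)$ & Theorem \ref{thm:det}\\
\bottomrule
\end{tabular}
\end{center}

\section{Conclusion}

Theorem~\ref{thm:main} and Corollary~\ref{cor:half} answer
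Problem~\ref{prob}. The count $N_\delta(c)$ is always the floor or the
ceiling of $c\,\Xi(\Lb/(\pi c))$, and the corrected profile $\Psi_c$
reaches the optimal error $\frac12$ as $c\to\infty$.

We do not claim that $1$ is the best constant for the uncorrected profile.
The constants in Theorems~\ref{thm:eig} and~\ref{thm:det} have not been
made numerical. Theorem~\ref{thm:det} covers the whole tail side, but not
the head-side passage to the gap probability at $u\approx-\pi c$.

\end{document}
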